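\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Pack{\mathbf{Pack}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cT{\mathcal{T}}

\title{The complexity threshold for perfect tilings in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a $k$-uniform hypergraph $F$, $1\le \ell<k$ and $\delta\in[0,1]$, let $\Pack(F,\ell,\delta)$ be the problem of deciding whether a $k$-uniform hypergraph of relative minimum $\ell$-degree at least $\delta$ has a perfect $F$-tiling. For $k\ge3$, the value of $\delta$ at which this problem becomes tractable was known when $F$ is a single edge, and when $F$ is complete $k$-partite and $\ell=k-1$.

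We show that for every $k\ge3$, every $\ell$ and every $F$ with an edge, this value is the threshold for almost perfect fractional $F$-tilings. Above the threshold, every tiling that is not maximum can be enlarged by exchanging a bounded number of tiles, so local search finds a maximum tiling in polynomial time. Below the threshold, the problem is NP-complete for $\ell=1$, and for every $\ell$ it is not in P unless $\mathrm{NP}\subseteq \mathrm{P/poly}$.
\end{abstract}

\maketitle

\section{Introduction}

Matchings and tilings are among the basic spanning structures in combinatorics, and they lie on both sides of the boundary of efficient computation. A maximum matching in a graph can be found in polynomial time~\cite{Edmonds}. The existence of a perfect matching in a $3$-uniform hypergraph is NP-complete~\cite{Karp}, and so is the existence of a perfect tiling of a graph by a fixed connected graph on at least three vertices~\cite{KH}. These problems become trivial when the minimum degree is very large. In this paper we locate the point at which the hardness disappears, for every hypergraph tile.

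Let $F$ be a $k$-uniform hypergraph ($k$-graph) with $f$ vertices and at least one edge. A \emph{tile} in a $k$-graph $H$ is an $f$-set that spans a copy of $F$. An \emph{$F$-tiling}, or simply a \emph{tiling}, is a family of disjoint tiles, and it is \emph{perfect} if it covers $V(H)$. Fix $1\le\ell<k$. We call an $n$-vertex $k$-graph \emph{$\delta$-dense} if each set of $\ell$ vertices lies in at least $\delta\binom{n-\ell}{k-\ell}$ edges.

\begin{problem}\label{prob}
Let $\Pack(F,\ell,\delta)$ be the problem of deciding whether a given $\delta$-dense $k$-graph has a perfect $F$-tiling. For which $\delta$ can it be solved in polynomial time?
\end{problem}

Special cases were raised by Yuster~\cite{Yuster} for graphs, and by Karpi\'nski, Ruci\'nski and Szyma\'nska~\cite{KRS} and Keevash, Knox and Mycroft~\cite{KKM} for perfect matchings. For perfect matchings with $k\ge3$, Szyma\'nska~\cite{Szy} proved NP-completeness for $\delta<1-(1-1/k)^{k-\ell}$. Keevash, Knox and Mycroft conjectured that the problem is in P above this value. Gan and Han~\cite{GH} gave a polynomial-time algorithm above the threshold for perfect fractional matchings. The recent proofs of Feige's conjecture~\cite{Fu,NW} show that these two values agree (see~\cite{AFHRRS,MS}), so the case of a single edge is settled.

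For a general tile, the relevant parameter is the following. A \emph{fractional tiling} assigns nonnegative weights to the tiles so that the total weight $x(v)$ at each vertex $v$ is at most $1$. Its \emph{deficiency} is $\sum_v(1-x(v))$. Let $\theta_\ell(F)$ be the infimum of all $\delta$ such that, for every $\eps>0$ and all large $n$, every $\delta$-dense $k$-graph on $n$ vertices has a fractional tiling of deficiency at most $\eps n$. Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $1\le\ell<k$, and let $F$ be any $k$-graph with at least one edge.
\begin{enumerate}[label=$(\arabic*)$]
\item If $\delta>\theta_\ell(F)$, then $\Pack(F,\ell,\delta)$ is in P. Moreover, a maximum $F$-tiling of a $\delta$-dense $k$-graph can be found in polynomial time.
\item If $k\ge3$ and $\delta<\theta_\ell(F)$, then $\Pack(F,\ell,\delta)$ is NP-hard under non-uniform polynomial-time reductions, and so is not in P unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. For $\ell=1$ it is NP-complete in the usual sense.
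\end{enumerate}
\end{theorem}

A non-uniform reduction is a many-one reduction that receives an advice string of polynomial length, depending only on the length of its input. The inclusion $\mathrm{NP}\subseteq\mathrm{P/poly}$ would collapse the polynomial hierarchy~\cite{KL}. Our advice is a nearly extremal $k$-graph for $\theta_\ell(F)$. For $\ell\ge2$ and arbitrary $F$ we do not know how to generate one efficiently, and we leave ordinary NP-completeness open in that case. We also do not treat the endpoint $\delta=\theta_\ell(F)$. The assumption $k\ge3$ in (2) is necessary unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, as $F=K_2$ shows.

\subsection{Minimum degree conditions and barriers}

Lang~\cite{Lang} showed that the minimum degree forcing a perfect tiling is governed by three kinds of obstruction: space, divisibility and covering barriers. Theorem~\ref{thm:main} says that only a linear shortage of space causes computational hardness. Neither part requires knowing the value of $\theta_\ell(F)$. Determining it is a Tur\'an-type problem that is open for most $F$.

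Whenever $\theta_\ell(F)$ is known, we get an explicit answer. For example, let $K_{a,b,c}$ be the complete $3$-partite $3$-graph with parts of sizes $a\le b\le c$, and let $f=a+b+c$. Han, Zang and Zhao~\cite{HZZ} determined its vertex degree threshold for almost perfect tilings, which gives the following.

\begin{corollary}
Let $\theta=\max\{1-(\frac{b+c}{f})^2,(\frac{a+b}{f})^2\}$. Then $\Pack(K_{a,b,c},1,\delta)$ is in P for $\delta>\theta$ and is NP-complete for $\delta<\theta$.
\end{corollary}

For $K_{2,5,6}$ we have $\theta=49/169$, while vertices lying in no tile can occur up to density $6-4\sqrt2>\theta$~\cite{HZZ}. So the algorithm must cope with covering barriers, which do not arise for matchings.

We also show that above $\theta_\ell(F)$ some tiling covers all but a bounded number of vertices (Theorem~\ref{thm:aug}). This extends to all $k$-graphs, in asymptotic form, the strengthening by Shokoufandeh and Zhao~\cite{SZ} of Koml\'os's tiling theorem~\cite{Komlos}. Such results were known for $k$-partite $F$ under a codegree condition~\cite{Mycroft} and for matchings~\cite{CGHW}.

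\subsection{Related work}

For matchings, polynomial-time algorithms were given in~\cite{KKM,Han} for $\ell=k-1$ and in~\cite{HT,GH} for other $\ell$. Han and Treglown~\cite{HT} proved the decision part of Theorem~\ref{thm:main}~(1) for graphs. They also gave an algorithm for $k$-partite $F$ and $\ell=k-1$, with a matching hardness result when $F$ is complete $k$-partite. Their general structural theorem applies to any $F$, but it assumes a partition into closed sets and a bounded coset group, and these must be supplied separately in each application. K\"uhn and Osthus~\cite{KO} proved hardness below the threshold for cliques and for certain complete multipartite graphs. Unlike in the algorithms of~\cite{HT,GH}, the exponent in our running time depends on $\delta$.

Local search is a classical approximation algorithm for packing problems~\cite{HS}. We show that it is exact above the threshold.

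\section{An augmentation theorem and two lemmas on hardness}

From now on $F$, $f$, $k$ and $\ell$ are fixed, and $\theta:=\theta_\ell(F)$. We write $\alpha\ll\beta$ to mean that $\alpha$ is sufficiently small in terms of $\beta$ and these fixed data. We write $|G|$ for the order of $G$, and $w(Z):=\sum_{v\in Z}w(v)$ for a weighting $w$. The \emph{blow-up} $J(m)$ of a $k$-graph $J$ has a class of $m$ vertices for each vertex of $J$, and a complete $k$-partite $k$-graph for each edge of $J$. A copy of $J$ is \emph{transversal} if each vertex is represented in its own class.

\subsection{Augmentations}

A \emph{$C$-augmentation} of a tiling $M$ is a tiling $M'$ with $|M'|>|M|$ and $|M\setminus M'|\le C$.

\begin{theorem}[Augmentation Theorem]\label{thm:aug}
For every $\delta>\theta$ there is a constant $C^*$ such that the following holds in every $\delta$-dense $k$-graph. Every tiling that is not maximum has a $C^*$-augmentation, and every maximum tiling leaves at most $C^*$ vertices uncovered.
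\end{theorem}

\subsection{Factors from a family}

Let $\cT$ be a family of connected $k$-graphs. A \emph{$\cT$-factor} is a spanning subgraph each of whose components is isomorphic to a member of $\cT$.

\begin{lemma}\label{lem:factor}
Let $k\ge3$, and let $\cT$ be a nonempty family of connected $k$-graphs, each with at least one edge and at most $f$ vertices. Then there is a $k$-graph $J$ with a $\cT$-factor for which the following task is NP-hard. Given $m$ and a spanning subgraph $G$ of $J(m)$, distinguish the case that $G$ contains $m$ disjoint transversal copies of $J$ from the case that $G$ has no $\cT$-factor.
\end{lemma}

\subsection{Fragments and hosts}

A nonempty set $Z\subseteq V(H)$ is a \emph{fragment} if $H[Z]$ contains a copy of $F[U]$ for some $U\subseteq V(F)$ with $|U|=|Z|$. Single vertices are fragments, nonempty subsets of fragments are fragments, and the fragments of size $f$ are the tiles. Let $\kappa(H)$ be the least number of fragments that partition $V(H)$.

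The next lemma provides a dense $k$-graph in which to plant a hard instance. The number $c(T)$ measures the cost of completing a planted copy of $T$ to a fragment.

\begin{lemma}[Host Lemma]\label{lem:host}
Let $\delta<\theta$. There are $\omega\in(1/f,1]$ and an isomorphism-invariant \emph{cost} $c(T)\in[0,1]\cup\{\infty\}$, defined for $k$-graphs $T$ with $1\le|T|\le f$, with the following properties. If $T$ is complete or a single vertex then $c(T)\le1$, and if $T$ is edgeless then $c(T)\ge\omega|T|$.

Moreover, fix vertex-disjoint $T_1,\dots,T_h$ of finite cost. For all $m\in\mathbb N$ and $\eps>0$ there is a $\delta$-dense $k$-graph $H^\circ$ on $O(m)$ vertices, where the implied constant does not depend on $\eps$, with vertex weights $w$. Its vertex set is the disjoint union of $m$-sets $X_v$ for $v\in\bigcup_iV(T_i)$, possibly empty sets $Z_{i,a}$ for $i\in[h]$ and $a\in[m]$, and a set $Y$. With $X:=\bigcup_vX_v$, the following hold.
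\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Every fragment of $H^\circ$ has weight at most $1$, and $Y$ is partitioned into some number $m'$ of fragments of weight exactly $1$.
\item We have $w(Z_{i,a})\ge1-c(T_i)-\eps$. If we add to $H^\circ$ a copy of $T_i$ with each vertex $v$ in $X_v$, then its vertices together with $Z_{i,a}$ form a fragment.
\item Suppose that adding a copy of $T$ with vertex set $W\subseteq X$ makes $W\cup Z$ a fragment, where $Z\cap X=\emptyset$. Then $w(Z)\le1-c(T)+\eps$; in particular $c(T)$ is finite.
\end{enumerate}
If $\ell=1$, then $H^\circ$, its partition and $m'$ can be chosen independently of $\eps$ and computed in time polynomial in $m$.
\end{lemma}

\section{Highlights of the proof: a comparison with the Gan--Han proof}

The algorithms in~\cite{KKM,Han,HT,GH} partition the vertex set, compute the lattice generated by the frequent types of edges, and test a solubility condition. Gan and Han extend this scheme to exceptional vertices, using the fact that each of them lies in $\Omega(n^{k-1})$ edges. There is no analogue of this fact for a general tile. There may be unboundedly many vertices that lie in few tiles and can only be covered in groups.

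We use neither reachability nor robust lattices. The tiles of the current tiling serve as absorbers. Lemma~\ref{lem:abs} shows that among any $C$ vertices, some nonempty subset can be absorbed. Its proof applies Farkas' lemma to a random sample of bounded size and then blows up the sample; this use of samples and blow-ups follows Lang~\cite{Lang}. With Ramsey's theorem we then colour all but boundedly many vertices so that every monochromatic set of a fixed size can be absorbed. A zero-sum argument, like those in~\cite{KKM,Han,GH}, compares the current tiling with a larger one.

The earlier hardness proofs~\cite{Szy,KO,HT} plant an instance in an explicit space barrier. Our barrier is unknown, and we only have its dual weights. Planted edges may combine with the barrier in ways that we cannot list. We therefore put a price on each small connected $k$-graph, and force a solution to use only those of least price per vertex. This leads to a factor problem for an unknown finite family, which is hard by Lemma~\ref{lem:factor}. Building such reductions from gadgets goes back to Kirkpatrick and Hell~\cite{KH}. Here the gadgets are selected by an extremal argument.

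\section{Proof of Theorem~\ref{thm:main}}

\subsection{The algorithm}

Start with the empty tiling. In each round, try all ways of removing $j\le C^*$ tiles and adding $j+1$ tiles, and make such an exchange if it yields a tiling. There are at most $n$ rounds, each taking polynomial time. The final tiling has no $C^*$-augmentation, so it is maximum by Theorem~\ref{thm:aug}. This proves (1).

\subsection{Prices}

Let $k\ge3$ and $\delta<\theta$, and take $\omega$ and $c$ from Lemma~\ref{lem:host}. Let $\cC$ be the set of isomorphism types of connected $k$-graphs with at most $f$ vertices, including the single vertex $\bullet$. Given $\pi:\cC\to\mathbb R$ and a $k$-graph $G$ whose components lie in $\cC$, let $\pi(G)$ be the sum of $\pi$ over these components. Consider the conditions
\begin{enumerate}[label=(P\arabic*)]
\item $\pi(T)\le c(T)$ for every $k$-graph $T$ with $1\le|T|\le f$;
\item $\pi(P)\le\pi(P')$ whenever $P\in\cC$ and $P'$ is a spanning subgraph of $P$;
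\item $\pi(\bullet)\ge\omega$, and $\pi(P)\ge-f|P|$ for all $P\in\cC$.
\end{enumerate}
They are satisfied by $\pi(\bullet)=\omega$ and $\pi(P)=-f|P|$ for $P\ne\bullet$. They also imply $\pi(P)\le|P|\pi(\bullet)\le|P|$. So the solutions form a nonempty compact set, and we fix one that maximizes $\sum_{P\in\cC}\pi(P)$.

Call $T$ \emph{tight} if $\pi(T)=c(T)$, and call $P\in\cC$ \emph{usable} if it is a component of a tight $k$-graph. If $P$ is not usable, then a small increase of $\pi(P)$ preserves (P1) and (P3), so it must violate (P2). Thus $\pi(P)=\pi(P')$ for some spanning subgraph $P'$ with fewer edges. By induction on the number of edges,
\begin{equation}\label{eq:usable}
\text{every $P\in\cC$ has a spanning subgraph of the same price whose components are usable.}
\end{equation}

Let $\lambda:=\min_{P\in\cC}\pi(P)/|P|$, and let $\cT$ be the family of minimizers. The complete $k$-graph on $f$ vertices has price at most $1$, so $\lambda\le1/f<\pi(\bullet)$. Hence every member of $\cT$ has an edge. Choose $\sigma>0$ such that $\pi(P)\ge\lambda|P|+\sigma$ for all $P\in\cC\setminus\cT$.

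\subsection{The reduction}

Apply Lemma~\ref{lem:factor} to $\cT$ to get $J$. A $\cT$-factor of $J$ has price $\lambda|J|$. By \eqref{eq:usable}, $J$ has a spanning subgraph of this price with usable components $P_1,\dots,P_h$. Using new vertices, extend each $P_i$ to a tight $k$-graph $T_i$ of which it is a component. Let $E$ be the disjoint union of the $k$-graphs $T_i-V(P_i)$. Then
\[
\Sigma:=\sum_{i\in[h]}c(T_i)=\lambda|J|+\pi(E).
\]

Let $(m,G)$ be an instance from Lemma~\ref{lem:factor}. Take $H^\circ$ from Lemma~\ref{lem:host} for $T_1,\dots,T_h$, with $\eps:=\sigma/(3|X|)$; note that $|X|=m\sum_i|T_i|$. Place $G$ on the classes $X_v$ with $v\in V(J)$, and place $m$ disjoint transversal copies of $E$ on the other classes. Call the resulting $k$-graph $G^*$. Let $H:=H^\circ\cup G^*$ and $t:=hm+m'$. Then $H$ is $\delta$-dense, and $|H|\le ft$ by (H1) and (H2).

Suppose that $G$ contains $m$ disjoint transversal copies of $J$. Then $X$ is covered by disjoint transversal copies of the $T_i$ in $G^*$, with $m$ copies for each $i$. Joining the $a$th copy of $T_i$ with $Z_{i,a}$ and using (H1) and (H2), we get $\kappa(H)\le t$.

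Now suppose that $G$ has no $\cT$-factor, and consider a partition of $V(H)$ into $t'$ fragments $W$. Let $G'$ be the disjoint union of the $k$-graphs $G^*[W\cap X]$. Its components inside $G$ are not all in $\cT$, so their total price is at least $\lambda m|J|+\sigma$. By (P2), its other components have total price at least $m\pi(E)$. Thus $\pi(G')\ge m\Sigma+\sigma$. If $W$ meets $X$, then (H3) and (P1) give
\[
1\ge w(W\setminus X)+\pi(G^*[W\cap X])-\eps.
\]
Otherwise $1\ge w(W)$ by (H1). Summing over all $W$ and using (H1) and (H2), we obtain
\[
t'\ge\big(m'+hm-m\Sigma-hm\eps\big)+(m\Sigma+\sigma)-\eps|X|\ge t+\sigma/3.
\]
Hence $\kappa(H)>t$.

Finally, obtain $H^+$ from $H$ by adding $ft-|H|$ new vertices and all $k$-sets that contain a new vertex. This creates no new non-edges, so $H^+$ is $\delta$-dense. Any fragment of $H$ can be completed to a tile using new vertices, and any $f$ new vertices form a tile. Conversely, a tile of $H^+$ meets $V(H)$ in a fragment or not at all. So $H^+$ has a perfect tiling if and only if $\kappa(H)\le t$.

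The map $(m,G)\mapsto H^+$ is computable in polynomial time once $H^\circ$, its partition and $m'$ are given. These depend only on $m$ and have polynomial size, so they can be supplied as advice. For $\ell=1$ they can be computed, and the problem is clearly in NP. This proves (2). \qed

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:tools} collects three sampling lemmas, and Section~\ref{sec:abs} contains the absorption lemma. We prove Theorem~\ref{thm:aug}, Lemma~\ref{lem:factor} and Lemma~\ref{lem:host} in Sections~\ref{sec:aug}, \ref{sec:factor} and~\ref{sec:host}, respectively.

\section{Useful tools}\label{sec:tools}

The first lemma is a variant of the familiar fact that random subsets inherit minimum degrees (see~\cite{FK,Lang}).

\begin{lemma}\label{lem:sample}
Suppose $1/n\ll1/m\ll\eta\ll\gamma$. Let $H$ be a $(\delta+\gamma)$-dense $k$-graph on $n$ vertices, and let $X$ be a set of at most $\eta m$ vertices. Let $B_1,\dots,B_m$ be independent copies of a random set $B\subseteq V(H)$ with $1\le|B|\le f$ that contains each vertex with the same probability. Then with probability at least $1-\eta$ the sets $X,B_1,\dots,B_m$ are pairwise disjoint, and their union induces a $k$-graph that is $\delta$-dense after the deletion of any at most $\eta m$ vertices.
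\end{lemma}

\begin{proof}
Put $b:=\mathbb E|B|$ and $d:=k-\ell$. Each vertex lies in $B$ with probability $b/n$, so disjointness fails with probability $o(1)$ as $n\to\infty$.

Fix an $\ell$-set $S$ and at least $m-\ell$ of the indices. Count the ordered $d$-tuples that form an edge with $S$ and take their vertices from sets $B_i$ with distinct indices among these. The expectation is at least $(\delta+3\gamma/4)(bm)^d$, and changing one $B_i$ changes the count by $O(m^{d-1})$. By McDiarmid's inequality~\cite{McD}, the count is at least $(\delta+\gamma/2)(bm)^d$ except with probability $e^{-\Omega(m)}$.

An $\ell$-subset of the union meets at most $\ell$ of the $B_i$. Condition on those sets, apply the bound to the others, and take a union bound over $O(m^\ell)$ choices. Also, the union has at most $(b+2\eta)m$ vertices except with probability $e^{-\Omega(m)}$. Deleting $\eta m$ vertices destroys $O(\eta m^d)$ of the tuples counted for $S$. As $\eta\ll\gamma$, the lemma follows.
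\end{proof}

The next inequality underlies Erd\H{o}s's theorem on complete partite hypergraphs~\cite{Erdos}. It follows by applying Jensen's inequality to one coordinate at a time.

\begin{lemma}\label{lem:box}
Let $\mathcal E$ be an event of probability $p$ in a product of $r$ finite probability spaces. Take $t$ independent samples from each space. With probability at least $p^{t^r}$, all $t^r$ tuples formed by one sample from each space lie in $\mathcal E$.
\end{lemma}

Given a partition of the vertex set, call a tile \emph{crossing} if it has at most one vertex in each part.

\begin{lemma}\label{lem:cross}
Let $\delta>\theta$ and $\eps>0$, and let $n$ be large. Let $H$ be a $\delta$-dense $k$-graph on $n$ vertices, partitioned into parts of size at most $f$. Then $H$ has a fractional tiling of deficiency at most $\eps n$ that uses only crossing tiles.
\end{lemma}

\begin{proof}
Choose $\theta<\delta'<\delta$ and $1/n\ll1/m\ll\eta\ll\eps,\delta-\delta'$. Let $Y$ consist of $m$ independent uniform vertices. By Lemma~\ref{lem:sample}, with probability at least $1-2\eta$ they lie in different parts and $H[Y]$ is $\delta'$-dense. In that case let $x^Y$ be a fractional tiling of $H[Y]$ of deficiency at most $\eta m$. Otherwise let $x^Y=0$. Each vertex lies in $Y$ with probability at most $m/n$, so $\frac nm\mathbb E x^Y$ is a fractional tiling. Its deficiency is at most $3\eta n$.
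\end{proof}

\section{An absorption lemma}\label{sec:abs}

\begin{lemma}[Absorption Lemma]\label{lem:abs}
For every $\delta>\theta$ there is $C\in\mathbb N$ such that the following holds for large $n$. Let $H$ be a $\delta$-dense $k$-graph on $n$ vertices, and let $\cB$ be a partition of $V(H)$ into nonempty \emph{blocks} of size at most $f$. Let $X_1,\dots,X_C$ be disjoint nonempty vertex sets of size at most $f$, and let $S$ be a set of at most $2^C\sqrt n$ vertices. Then there are a nonempty $I\subseteq[C]$ and at most $C$ blocks, all disjoint from $S\cup X_1\cup\dots\cup X_C$, such that the union of these blocks and the sets $X_i$, $i\in I$, has a perfect tiling.
\end{lemma}

\begin{proof}
Choose $\theta<\delta'<\delta$ and
\[
1/n\ll1/C\ll1/t\ll1/m\ll\eps\ll\eta\ll\delta-\delta',
\]
and put $a:=\lfloor\eta m/f\rfloor$. Independently choose $A_1,\dots,A_a$ uniformly from $\{X_1,\dots,X_C\}$, and $A_{a+1},\dots,A_{a+m}$ uniformly from $\cB$. Call the outcome \emph{successful} if these sets are disjoint, the chosen blocks avoid $S\cup X_1\cup\dots\cup X_C$, and the union induces a $k$-graph that is $\delta'$-dense after the deletion of any at most $\eta m$ vertices. By Lemma~\ref{lem:sample}, this has probability at least $1/2$.

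Fix an order on $V(H)$, and label the $j$th vertex of $A_i$ by $(i,j)$. The \emph{type} of a successful outcome is the labelled $k$-graph induced on the union. The number of types is bounded in terms of $m$. So some type $Q$ has probability bounded below in terms of $m$.

Apply Lemma~\ref{lem:box} to this event. The probability that two of the $t(a+m)$ samples coincide is at most $t^2(a+m)^2/C$. Hence there are disjoint families $\cA_1,\dots,\cA_{a+m}$ of $t$ sets each, such that every choice of one set from each family is successful and has type $Q$. From now on $A_1,\dots,A_{a+m}$ denote the parts of $Q$.

\begin{claim}\label{clm:farkas}
There are nonnegative rationals $x_T$, indexed by the crossing tiles of $Q$, and $y_1,\dots,y_{a+m}$, such that $\sum_Tx_T\mathbf 1_T=\sum_iy_i\mathbf 1_{A_i}$ and $y_1+\dots+y_a=1$.
\end{claim}

\begin{proof}
Otherwise Farkas' lemma gives $w:V(Q)\to\mathbb R$ with $w(T)\le0$ for every crossing tile, $w(A_i)\ge0$ for every $i$, and $w(A_i)>0$ for $i\le a$. Rank the parts by their largest vertex weight, and let $s$ be this weight for the $a$th highest part. At least $a$ parts contain a vertex of positive weight, so $s>0$.

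In each of the $a$ highest parts, keep one vertex of largest weight, lower its weight to $s$, and delete the other vertices. At most $fa\le\eta m$ vertices are deleted, so the remaining $k$-graph $Q'$ is $\delta'$-dense. The new weights $w'$ are all at most $s$, their total is at least $as$, and crossing tiles still have nonpositive weight. Take a fractional tiling $x'$ of $Q'$ from Lemma~\ref{lem:cross}. Then
\[
as\le w'(V(Q'))=\sum_Tx'_Tw'(T)+\sum_v(1-x'(v))w'(v)\le s\eps|Q'|<as,
\]
a contradiction.
\end{proof}

Clear denominators in Claim~\ref{clm:farkas}. There are boundedly many possibilities for $Q$ and $1/t\ll1/m$, so we may assume that the $x_T$ and $y_i$ are integers and $y_i\le t$. Select $y_i$ sets from each $\cA_i$. Their union contains $y_i$ copies of each vertex $v\in A_i$, and $\sum_{T\ni v}x_T=y_i$. So the union splits into $x_T$ copies of each crossing tile $T$. Such a copy takes its vertices from different families $\cA_i$, and is therefore a tile of $H$. We selected at least one of the sets $X_i$, and at most $tm\le C$ blocks.
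\end{proof}

\section{Proof of Theorem~\ref{thm:aug}}\label{sec:aug}

Take $C$ from Lemma~\ref{lem:abs}. Let $H$ be $\delta$-dense on $n$ vertices. We may assume that $n$ is large, since smaller $n$ are handled by increasing $C^*$. Let $M$ be a tiling with uncovered set $U$, and let $\cB$ consist of the tiles of $M$ and the single vertices of $U$.

If $|U|\ge C$, apply Lemma~\ref{lem:abs} to $C$ single vertices of $U$. We obtain a perfect tiling of a set made up of at most $C$ tiles of $M$ and at least one uncovered vertex. This gives a $C$-augmentation. In particular, a maximum tiling leaves fewer than $C$ vertices uncovered.

So assume that $|U|<C$, and that there is a larger tiling $M^*$. We shall find a tiling with the same vertex set as $M^*$ that contains all but boundedly many tiles of $M$.

\subsection{Good sets and hubs}

Call $X\subseteq V(H)$ \emph{good} if, for every set $S$ of at most $\sqrt n$ vertices, there is a family $R$ of at most $C$ tiles of $M$ that avoids $S\cup X$ and is such that $X\cup V(R)$ has a perfect tiling. Call a set \emph{absorbable} if it is a disjoint union of good sets. We have the following property.
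\begin{enumerate}[label=$(\dagger)$]
\item Among any $C$ disjoint nonempty sets of size at most $f$, some nonempty subfamily has a good union.
\end{enumerate}
Indeed, otherwise each of the $2^C-1$ nonempty subfamilies has a set $S$ witnessing that its union is not good. Applying Lemma~\ref{lem:abs} with the union of $U$ and all these sets gives a contradiction.

Put $N:=C!$. For a set $Y$ of vertices in distinct tiles of $M$, let $\overline Y$ be the set of the other vertices of these tiles. A \emph{hub} is a set $Q$ of vertices in distinct tiles of $M$ such that $Y$ and $\overline Y$ are absorbable for every $N$-subset $Y\subseteq Q$.

\begin{claim}\label{clm:hub}
For every $q$ there is $r(q)$, depending only on $q$, $C$ and $f$, such that any $r(q)$ vertices of $V(M)$ contain a hub of size $q$.
\end{claim}

\begin{proof}
First pass to vertices in distinct tiles. By Ramsey's theorem, pass further to a set of size $\max\{q,C\}$ in which, for $|Y|\le C$, the goodness of $Y$ and that of $\overline Y$ depend only on $|Y|$. Apply $(\dagger)$ to $C$ sets $\{v\}$ and to $C$ sets $\overline{\{v\}}$. This gives $j_1,j_2\in[C]$ such that $Y$ is good whenever $|Y|=j_1$, and $\overline Y$ is good whenever $|Y|=j_2$. Both numbers divide $N$, so any $q$ of our vertices form a hub.
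\end{proof}

\subsection{A colouring}

Choose integers with $1/n\ll1/q_C\ll\dots\ll1/q_1\ll1/C$. We select disjoint hubs $Q_1,Q_2,\dots$ as follows.

Suppose that $Q_1,\dots,Q_j$ have been selected. A \emph{transversal} of $I\subseteq[j]$ is a set consisting of one vertex from each $Q_i$ with $i\in I$. A vertex $u\in V(M)$ outside these hubs is \emph{attached to $I$} if $Y\cup\{u\}$ is good for at least a $2^{-C}$ proportion of the transversals $Y$ of $I$. For $I=\emptyset$ this means that $\{u\}$ is good. Let $W_j$ be the set of vertices of $V(M)\setminus(Q_1\cup\dots\cup Q_j)$ that are attached to no subset of $[j]$. If $W_j$ contains a hub with size in $\{q_1,\dots,q_C\}$, let $Q_{j+1}$ be a largest such hub. Otherwise stop. The sets $W_j$ decrease, so the sizes of the hubs are nonincreasing.

Fewer than $C$ hubs are selected. Otherwise, take a uniformly random transversal $\{y_1,\dots,y_C\}$ of $[C]$. By $(\dagger)$, there is a nonempty $I\subseteq[C]$ such that $\{y_i:i\in I\}$ is good with probability at least $2^{-C}$. With $j:=\max I$, some vertex of $Q_j$ is then attached to $I\setminus\{j\}$. This contradicts $Q_j\subseteq W_{j-1}$.

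Thus some $q\in\{q_1,\dots,q_C\}$ is not the size of any selected hub. Let $Q_1,\dots,Q_p$ be the hubs of size greater than $q$, and discard the others. The set $W_p$ contains no hub of size $q$, as otherwise $Q_{p+1}$ would exist and have size greater than $q$. So $|W_p|<r(q)$ by Claim~\ref{clm:hub}.

In the rest of this section, $O_q(1)$ denotes a quantity bounded in terms of $q$, $C$ and $f$. Each of $Q_1,\dots,Q_p$, and also $\sqrt n$, is much larger than the quantities $O_q(1)$ that occur. Put $V_0:=U\cup W_p$, so that $|V_0|=O_q(1)$. We colour $V(H)\setminus V_0$ with at most $C+2^C$ colours. Each of $Q_1,\dots,Q_p$ is a colour class, and every other vertex is coloured by a set $I\subseteq[p]$ to which it is attached.

\subsection{Comparing the two tilings}

For $X\subseteq V(H)\setminus V_0$, let $\phi(X)$ record the number of vertices of $X$ in each colour, modulo $N$. This takes values in an abelian group $\Gamma$ of order at most $N^{C+2^C}$. By considering partial sums, any $|\Gamma|$ elements of $\Gamma$ contain a nonempty subsequence with sum zero. So every family of disjoint sets avoiding $V_0$ has a subfamily that omits fewer than $|\Gamma|$ members and whose union $X$ has $\phi(X)=0$.

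Apply this to the tiles of $M^*$ that avoid $V_0$. We get $L^*\subseteq M^*$ that avoids $V_0$, has $\phi(V(L^*))=0$, and covers all but $O_q(1)$ vertices of $H$. Next apply it to the tiles of $M$ contained in $V(L^*)$. We get $L\subseteq M$ with $V(L)\subseteq V(L^*)$ and $\phi(V(L))=0$, such that $D:=V(H)\setminus V(L)$ has size $O_q(1)$. The set $A:=V(L^*)\setminus V(L)$ lies in $D\setminus V_0$ and has $\phi(A)=0$. Hence $A$ splits into monochromatic $N$-sets.

For each $u\in A$ outside the hubs, with colour $I$ say, choose a transversal $Y_u$ of $I$ such that $Y_u\cup\{u\}$ is good. We require that all the chosen vertices, over all $u$, lie in distinct tiles of $L$. This can be done greedily. At each step only $O_q(1)$ vertices are forbidden. A random transversal therefore contains a forbidden vertex, or two vertices of the same tile, with probability less than $2^{-C}$. Let $R_0\subseteq L$ consist of the tiles containing the chosen vertices.

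The set $A\cup V(R_0)$ is absorbable, because it is the disjoint union of sets of the following three kinds:
\begin{itemize}
\item $N$-subsets of hubs;
\item the good sets $Y_u\cup\{u\}$;
\item for each of our $N$-sets of colour $I$ and each $i\in I$, the set $\overline Y$, where $Y$ consists of the $N$ vertices of $Q_i$ chosen for that $N$-set.
\end{itemize}
Absorb its good pieces one at a time, always avoiding $D$, $V(R_0)$ and the tiles already used. This gives $R_1\subseteq L\setminus R_0$ with $|R_1|=O_q(1)$ such that $A\cup V(R_0)\cup V(R_1)$ has a perfect tiling $M'$. Now
\[
(M^*\setminus L^*)\cup M'\cup\big(L\setminus(R_0\cup R_1)\big)
\]
is a tiling with vertex set $V(M^*)$, and it omits only $O_q(1)$ tiles of $M$. As $q\le q_C$, this completes the proof. \qed

\section{Proof of Lemma~\ref{lem:factor}}\label{sec:factor}

The \emph{girth} of a hypergraph is half the length of a shortest cycle in its vertex-edge incidence graph.

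\begin{lemma}\label{lem:girth}
For all $s\ge3$ and $g$, it is NP-hard to decide whether an $s$-partite $s$-graph with equal parts and girth greater than $g$ has a perfect matching.
\end{lemma}

\begin{proof}
Without the girth condition this is due to Karp~\cite{Karp} for $s=3$, and repeating a coordinate gives all $s\ge3$. Fix a connected $s$-regular bipartite graph $\Lambda$ of girth greater than $g+1$ (see~\cite{ES}), a proper edge-colouring of $\Lambda$ with $s$ colours, and a vertex $y$. Each component of $\Lambda-y$ sends a positive multiple of $s$ edges to $y$, so $\Lambda-y$ is connected.

Replace each edge $\{v_1,\dots,v_s\}$ of a given instance by the following gadget. Its vertices are the edges of $\Lambda$, assigned to parts by colour. The edge of colour $i$ at $y$ is identified with $v_i$, and the other vertices are new. Its hyperedges are the stars in $\Lambda$ of the vertices other than $y$.

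A matching covers the new vertices exactly when it selects one end of every edge of $\Lambda-y$, that is, one entire side of $\Lambda-y$. One side covers all of $v_1,\dots,v_s$, and the other covers none of them. So the existence of a perfect matching is preserved. A cycle in the new hypergraph either stays inside one gadget or crosses a gadget from some $v_i$ to another $v_j$. In both cases it yields a cycle of $\Lambda$ that is longer by at most one. Thus the girth exceeds $g$.
\end{proof}

\subsection{An extremal template}

In this section a factor means a $\cT$-factor. The empty $k$-graph has a factor. For $z\in V(D)$, let $\mu(D,z)$ be the least size of a set $P\ni z$ such that $D-P$ has a factor. Members of $\cT$ are connected, so $\mu(\cdot,z)-1$ is additive over unions of $k$-graphs that pairwise share only $z$.

A \emph{template} consists of a $k$-graph $K$ with at least one edge and no isolated vertices, and of vertex-disjoint $k$-graphs $D_z$, $z\in V(K)$, with $V(D_z)\cap V(K)=\{z\}$. We require that $K\cup\bigcup_zD_z$ has a factor, but that some $D_z$ has none. Templates exist: take $K\in\cT$ and let every $D_z$ be a single vertex. In any template $\mu(D_z,z)\le f$, as we may delete from $D_z$ the vertices of the component containing $z$ in a factor of the union.

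Choose a template in which $K$ has as few edges as possible and, subject to this, $\sum_z\mu(D_z,z)$ is as large as possible. Put $J:=K\cup\bigcup_zD_z$ and $s:=|K|\ge k\ge3$. The first choice has the following consequence.
\begin{enumerate}[label=$(\ddagger)$]
\item Let $K'$ have fewer edges than $K$, and let $k$-graphs $D'_z$ be attached to it as above. If the union has a factor, then every $D'_z$ has a factor.
\end{enumerate}
Here $K'$ may have isolated vertices. For such a vertex $z$, the $k$-graph $D'_z$ is a union of components, so it has a factor and can be discarded.

Let $G_0$ be an $s$-partite $s$-graph of girth greater than $f$, whose parts have size $m$ and are indexed by $V(K)$. At each vertex in part $z$ attach a private copy of $D_z$, called a \emph{gadget}. On each edge of $G_0$ place a copy of $K$, respecting the parts. The result is a spanning subgraph $G$ of $J(m)$. A perfect matching of $G_0$ gives $m$ disjoint transversal copies of $J$. By Lemma~\ref{lem:girth}, it remains to show that if $G$ has a factor, then $G_0$ has a perfect matching.

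\subsection{From a factor to a matching}

Let $G'$ be a minimal subgraph of $G$ that contains all the gadgets and has a factor, and fix such a factor. By minimality, the factor uses every edge of $G'$ that belongs to a copy of $K$. A \emph{connector} is a component, with at least one edge, of the intersection of $G'$ with one of the placed copies of $K$.

The incidence graph between connectors and vertices of $G_0$ is a forest. Indeed, intersecting connectors lie in the same component of the factor, so a cycle would involve at most $f$ vertices of $G_0$. Consecutive connectors on the cycle would come from different edges of $G_0$. We would obtain a closed non-backtracking walk of length at most $2f$ in the incidence graph of $G_0$, contradicting its girth.

For a connector $L$ and $z\in V(L)$, delete $L$ from this forest and take the tree containing $z$. Let $D(L,z)$ be the union of the connectors in this tree and the gadgets at its vertices. The union of $L$ and all the $D(L,z)$ is a union of components of $G'$, so it has a factor. Some $D(L,z)$ has no factor, as otherwise we could delete the edges of $L$ from $G'$. Thus we have a template. By the minimality of $K$, every connector is a whole copy of $K$.

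Now $D(L,z)$ consists of the gadget at $z$ together with the branches
\[
B(L',z):=L'\cup\bigcup_{y\in V(L')\setminus\{z\}}D(L',y),
\]
one for each other connector $L'$ at $z$. By additivity, $\mu(D(L,z),z)$ is at least the value of $\mu$ for the gadget. By the maximality of $\sum_z\mu(D_z,z)$, equality holds. So every such branch has $\mu(B(L',z),z)=1$, that is, $B(L',z)-z$ has a factor. Since $L'-z$ has fewer edges than $K$, property $(\ddagger)$ gives the following.
\begin{equation}\label{eq:branch}
\text{If $z\in V(L')$ lies in another connector, then $D(L',y)$ has a factor for all $y\in V(L')\setminus\{z\}$.}
\end{equation}

Some $D(L',\cdot)$ has no factor, so \eqref{eq:branch} implies that each connector has at most one vertex lying in other connectors. Suppose that a vertex $z$ lies in two or more connectors. Then these connectors meet no others, and by \eqref{eq:branch} the gadgets at their remaining vertices all have factors. Any one of these connectors, together with its gadgets, is a copy of $J$ and has a factor. So the edges of the other connectors at $z$ can be deleted, contradicting the minimality of $G'$.

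Hence the connectors are disjoint, and they form a matching in $G_0$. Some $D_z$ has no factor, so this matching covers the whole part indexed by $z$. It is therefore perfect. \qed

\section{Proof of Lemma~\ref{lem:host}}\label{sec:host}

\subsection{Weights}

Fix $\delta<\delta'<\theta$. There are $\eps_0>0$ and $\delta'$-dense $k$-graphs $H_j$ of orders $n_j\to\infty$ in which every fractional tiling has deficiency at least $\eps_0n_j$.

In $H_j$, take a fractional cover $(x_Z)$ of the vertices by fragments with least total weight. Fragments are closed under taking nonempty subsets, so we may assume that each vertex is covered with weight exactly $1$. Linear programming duality gives $w=w_j:V(H_j)\to[0,1]$ with total weight $\sum_Zx_Z$, such that $w(Z)\le1$ for every fragment $Z$, with equality whenever $x_Z>0$. The fragments of size $f$ form a fractional tiling, so
\[
\eps_0n_j\le\sum_{|Z|<f}|Z|x_Z\le f\sum_Z(f-|Z|)x_Z=f\big(f\,w(V(H_j))-n_j\big).
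\]
With $\beta:=\eps_0/(2f^2)$, the average weight is thus at least $1/f+2\beta$. Put $\omega:=1/f+\beta$, and call a vertex \emph{heavy} if its weight is at least $\omega$. There are at least $\beta n_j$ heavy vertices, and in particular $\omega\le1$.

Let $B$ be a random fragment, chosen with probability proportional to $x_Z$. Then $w(B)=1$, and $B$ contains each vertex with the same probability.

\subsection{Costs}

Let $T$ be a $k$-graph on $[r]$, where $1\le r\le f$. Independently choose uniform heavy vertices $u_1,\dots,u_r$ and copies $B_1,\dots,B_f$ of $B$. If these are pairwise disjoint, add a copy of $T$ on $u_1,\dots,u_r$ to $H_j$. Let $\xi_j(T)$ be the minimum of $1-w(Z)$ over all possibly empty $Z\subseteq B_1\cup\dots\cup B_f$ for which $\{u_1,\dots,u_r\}\cup Z$ is then a fragment. Put $\xi_j(T):=\infty$ if there is no such $Z$, or if the sampled objects are not disjoint. Any such $Z$ is empty or a fragment of $H_j$, so $\xi_j(T)\in[0,1]\cup\{\infty\}$.

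Pass to a subsequence along which $\xi_j(T)$ converges in distribution for every $T$. Let $c(T)$ be the least point in the support of the limit. For every $\eps>0$ we have
\begin{equation}\label{eq:cost}
\mathbb P\big(\xi_j(T)<c(T)-\eps\big)\to0,\qquad\text{and}\qquad
\liminf_j\mathbb P\big(\xi_j(T)\le c(T)+\eps\big)>0\ \text{ if }c(T)<\infty.
\end{equation}
If $T$ is complete or a single vertex, then $Z=\emptyset$ shows that $c(T)\le1$. If $T$ is edgeless, then the fragment in question is a fragment of $H_j$. So $w(Z)+r\omega\le1$, and hence $c(T)\ge r\omega$.

\subsection{The host}

Fix $T_1,\dots,T_h$, $m$ and $\eps$. All limits below are as $j\to\infty$.

Order the vertices of each fragment, and describe a subset of $B_1\cup\dots\cup B_f$ by the positions of its vertices. There are at most $2^{f^2}$ sets of positions. By \eqref{eq:cost}, for each $i$ and each large $j$ we can fix one of them with the following property. With probability bounded away from zero, the set $Z$ in these positions completes the copy of $T_i$ to a fragment and has $w(Z)\ge1-c(T_i)-\eps$.

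Now sample the following objects independently.
\begin{itemize}
\item For each $v\in\bigcup_iV(T_i)$, take $m$ uniform heavy vertices. They form $X_v$.
\item For each $i\in[h]$ and $a\in[m]$, take an $f$-tuple of copies of $B$. Its vertices in the positions fixed for $T_i$ form $Z_{i,a}$.
\item Take $m'$ further copies of $B$. Their union is $Y$.
\end{itemize}
Here $m'$ is a large constant multiple of $m$, so that $fhm\le\eta m'$ and $1/m'\ll\eta\ll\delta'-\delta$. Let $H^\circ$ be induced in $H_j$ by the sets $X_v$, $Z_{i,a}$ and $Y$.

Apply Lemma~\ref{lem:box} for each $i$, with one coordinate for each vertex of $T_i$ and one for the $f$-tuple. It shows that (H2) holds with probability bounded away from zero. Conditional on the first two kinds of samples, $H^\circ$ is $\delta$-dense with probability at least $1/2$, by Lemma~\ref{lem:sample}. With probability $1-o(1)$ all the sampled vertices and fragments are disjoint, and then (H1) holds.

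Finally, a set $Z$ as in (H3) lies in the union of $f$ of the sampled copies of $B$. The number of ways to choose $T$, an ordered tuple of sampled heavy vertices and $f$ sampled copies of $B$ does not depend on $j$. Each choice is distributed as in the definition of $\xi_j(T)$. So (H3) holds with probability $1-o(1)$, by \eqref{eq:cost}. For large $j$, all the required properties therefore hold together with positive probability.

\subsection{An explicit host for $\ell=1$}

Let $\ell=1$. Round the weights on $H_j$ down to multiples of $\beta$, obtaining $w'$ with average at least $1/f+\beta$. Call a set $W$ of at most $f$ vertices \emph{bad} if the blow-up $H_j[W](f)$, with weights inherited from $w'$, has a fragment of weight greater than $1$. There are finitely many weighted $k$-graphs that a bad set can induce, and each has density $o(1)$ in $H_j$. Otherwise Lemma~\ref{lem:box} would give a copy of the weighted blow-up in $H_j$ for some large $j$, which is impossible.

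Take a random sample of vertices of large constant size in $H_j$, with $j$ large. By Lemma~\ref{lem:sample} and the law of large numbers, some such sample induces a $k$-graph $R$ with the following properties. It has no bad set, its average weight exceeds $1/f$, and all its large balanced blow-ups are $\delta''$-dense for some fixed $\delta''>\delta$. The last property is where we use $\ell=1$. Fix such an $R$.

Whether a set is a fragment in a blow-up of $R$ depends only on the number of its vertices in each class. Consider the linear program that covers the all-ones vector on $V(R)$ by these count vectors with least total weight. Let $w$ be an optimal dual solution. Since $w'$ is dual feasible, the maximum value $\omega$ of $w$ exceeds $1/f$. As before, there is a rational optimal primal solution that covers each coordinate exactly once. So for all multiples $b$ of a fixed integer, $R(b)$ has an explicit partition into fragments of weight $1$.

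We now redefine $c(T)$ as the minimum of $1-w(Z)$ over all ways to add $T$ on vertices of weight $\omega$ in a large blow-up of $R$, and to complete it to a fragment with a set $Z$ of further vertices. The minimum is $\infty$ if there is no such way. The required bounds on $c$ hold for the same reasons as before.

Fix a minimizing choice for each $T_i$. Put $X_v$ in the class used by $v$, and let each $Z_{i,a}$ have the same count vector as the corresponding $Z$. Let $Y$ be a copy of $R(b)$, where $b$ is a suitable large constant multiple of $m$. Let $H^\circ$ be the blow-up of $R$ on all these vertices. Then $H^\circ$ is $\delta$-dense and satisfies (H1)--(H3) with $\eps=0$. Its class sizes are fixed multiples of $m$, so it can be constructed in polynomial time. \qed

\end{document}
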